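# Single-setting verification of graph states under arbitrary Pauli noise

Claude

*Autonomous unpublished manuscript*

## Abstract

Graph states can be verified without switching the measurement basis if the noise is restricted. Existing protocols of this kind treat independent and identically distributed phase-flip or depolarizing noise, and the depolarizing protocol applies only to certain graphs. In this paper, we show that one fixed setting of single-qubit projective measurements verifies every $n$-qubit graph state against every Pauli channel, however biased, inhomogeneous, or correlated. The setting is tilted from a Pauli basis by an angle of order $n^{-1/2}$. It detects infidelity $\epsilon$ with $O(n^2\epsilon^{-2})$ copies and polynomial classical time. For fully-connected graph states and fixed $\epsilon$, we show that the optimal number of copies is $n$ up to a logarithmic factor. We also estimate the true fidelity of every graph state with $n\ge7$ under combined local and global depolarizing noise. This takes one Pauli setting and a number of copies independent of $n$.

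## I. Introduction

Graph states are the resource states of measurement-based quantum computation [1], so one needs to check that a prepared state $\rho$ has a high fidelity $F=\langle G|\rho|G\rangle$ with the target $|G\rangle$. Many protocols do this with non-adaptive single-qubit projective measurements [2–5], and we impose the same restriction. A *setting* is a choice of one measurement basis for each qubit.

Two costs matter: the number of copies and the number of settings. The number of copies can be made independent of $n$ [2,4], and its trade-off with the number of Pauli settings was recently analyzed in Ref. [5]. Switching settings can be slow or impossible, which makes a single setting attractive. Against unrestricted noise, however, one setting cannot verify an entangled state [6].

Restricting the noise avoids this obstruction. Akimoto *et al.* [7] showed that one stabilizer suffices for thermal (phase-flip) noise. Tanizawa *et al.* [8] treated depolarizing noise with the same error probability $p$ on every qubit. For graphs with a stabilizer of weight $3n/4$, they proved that its mean is within $8/(3n)$ of $(1-p)^n$, the no-error contribution to $F$. They also considered a family interpolating between the two noises, and left correlated noise, such as global depolarizing noise, as an open problem.

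In this paper, we remove the conditions on both the graph and the form of the Pauli noise. Our main result (Theorem 1) is a single-setting verification protocol for all graph states and all $n$-qubit Pauli channels. No Pauli setting can achieve this, so we tilt the measurement axes. To first order in the tilt, all $n$ stabilizer generators become visible at once. We control the higher orders by passing to a suitable locally equivalent graph.

We then turn to concrete cases. For fully-connected graph states, we determine the number of copies up to a logarithmic factor at fixed infidelity (Theorem 2). For two-dimensional cluster states, $O(n\epsilon^{-2})$ copies suffice. For depolarizing noise, we estimate the true fidelity and include a global depolarizing component (Theorem 3).

The paper is organized as follows. Section II introduces the noise model, and Sec. III presents the protocol. Section IV gives the applications, Sec. V compares our results with earlier protocols, and Sec. VI concludes. The proofs are in Appendices A–E.

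## II. Graph states in Pauli channels

Let $G$ be a graph on $V=\{1,\dots,n\}$ with adjacency matrix $A$. We identify subsets of $V$ with vectors over $\mathbb F_2$, so that $+$ denotes symmetric difference. We write $Z_U=\prod_{j\in U}Z_j$, and likewise for other single-qubit quantities. Define

$$M\equiv A+I,\qquad R_i\equiv M\{i\}.$$

The set $R_i$ consists of $i$ and its neighbors. Since $k^{\mathsf T}Mk=|k| \bmod 2$, every $k\in\ker M$ has even size.

The graph state $|G\rangle$ is the common $+1$ eigenstate of the generators $g_i=X_iZ_{A\{i\}}$. Its stabilizers are $g_T=\prod_{i\in T}g_i=\pm X_TZ_{AT}$. Any Pauli operator that is not proportional to a stabilizer has zero mean in $|G\rangle$. The weight $|S|$ of a stabilizer $S$ is the number of qubits on which it acts nontrivially.

A *Pauli channel* applies an $n$-qubit Pauli operator drawn from an arbitrary, unknown distribution. This class contains the noise models of Refs. [7,8] and global depolarizing noise. It also contains arbitrary stochastic Pauli faults inside a Clifford preparation circuit. Every Pauli error maps $|G\rangle$, up to a phase, to one of the orthonormal states $|G_s\rangle=Z_s|G\rangle$. Hence

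$$\rho=\sum_{s\subseteq V}q_s|G_s\rangle\langle G_s|,\qquad F=q_\emptyset ,\tag{1}$$

for some probability distribution $q$. The mean number of violated generators,

$$\nu\equiv\sum_s q_s|s|=\sum_{i=1}^n\frac{1-\mathrm{Tr}(\rho g_i)}2,$$

satisfies

$$1-F\le\nu\le n(1-F).\tag{2}$$

The verifier receives $N$ independent copies of $\rho$. We say that a protocol *verifies* $|G\rangle$ if, for every Pauli channel, it accepts with probability at least $1-\delta$ when $F=1$ and rejects with probability at least $1-\delta$ when $F\le1-\epsilon$. Throughout, $0<\delta\le1/3$.

## III. Verification by a single tilted measurement

Suppose that a non-isolated qubit is measured along a Pauli axis. A Pauli error along that axis leaves the outcome statistics unchanged, yet it reduces the fidelity to zero. A single setting must therefore avoid the Pauli axes. We measure

$$O_j=\cos\theta\,Z_j+\sin\theta\,X_j,\qquad t\equiv\tan\theta>0,\tag{3}$$

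on every qubit, and denote the outcomes by $o_j\in\{\pm1\}$.

**Lemma 1.** *There are numbers $\sigma_T\in\{0,\pm1\}$, with $\sigma_T=1$ for $|T|\le1$ and $\sigma_T=0$ unless $T\subseteq MT$, such that for all $R,s\subseteq V$,*

$$\langle G_s|O_R|G_s\rangle=\cos^{|R|}\theta\sum_{T:\,MT=R}\sigma_T\,t^{|T|}(-1)^{|s\cap T|}.\tag{4}$$

For $R=R_i$, the term $T=\{i\}$ is proportional to the eigenvalue of $g_i$. One setting thus carries a signal of order $t$ from every generator.

The other solutions of $MT=R_i$ can overwhelm this signal. In a fully-connected graph, for example, every set of odd size contributes. Shrinking $t$ suppresses these terms but increases the number of copies. We avoid that cost by changing the graph.

Call a graph *balanced* if $V$ can be split into two parts $V_1$ and $V_2$ such that the columns of $M$ in each part are linearly independent over $\mathbb F_2$.

**Lemma 2.** *For every graph state $|G\rangle$, one can find in polynomial time single-qubit Clifford operators $C_j$ such that $\bigotimes_jC_j|G\rangle$ is, up to a phase, the graph state of a balanced graph.*

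These operators map Pauli channels to Pauli channels. They need not be applied, because the verifier can measure $C_j^\dagger O_jC_j$ in place of $O_j$. We may therefore assume that $G$ is balanced.

Let $\mathcal R$ be the set of distinct sets among $R_1,\dots,R_n$. In a balanced graph, the unwanted terms are small already for $t$ of order $n^{-1/2}$.

**Lemma 3.** *Let $G$ be balanced, $0<\gamma\le1/2$, and $t^2=\gamma/[10(n+1)]$. Then, for every $j\in V$,*

$$\sum_{T\ne\emptyset:\;MT+R_j\in\mathcal R}t^{|T|}\le\gamma .\tag{5}$$

With this value of $t$, the verifier computes from each copy

$$W\equiv\frac1{2t}\sum_{R\in\mathcal R}\frac{o_R}{\cos^{|R|}\theta}.\tag{6}$$

Let $w_s$ be the mean of $W$ in $|G_s\rangle$, so that $w_\emptyset$ is its ideal value. We can now state the main result.

**Theorem 1.** *For every $n$-qubit graph state and every $0<\gamma\le1/2$, the single setting above satisfies, for every Pauli channel,*

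$$(1-\gamma)(1-F)\le w_\emptyset-\mathbb E[W]\le(1+\gamma)\,n\,(1-F),\tag{7}$$

$$\mathbb E[W^2]\le 4n(n+1)/\gamma .\tag{8}$$

*Consequently, one setting verifies $|G\rangle$ with*

$$N=O(n^2\epsilon^{-2}\log\delta^{-1})$$

*copies and randomized classical time polynomial in $n$, $\epsilon^{-1}$, and $\log\delta^{-1}$. The protocol also accepts with probability at least $1-\delta$ whenever $F\ge1-\epsilon/(12n)$.*

The protocol uses $\gamma=1/2$ and runs as follows.

1. The verifier computes the operators $C_j$. It also computes an estimate $\hat w$ of $w_\emptyset$, by the classical procedure in Appendix C.
2. It measures $C_j^\dagger O_jC_j$ on the $j$th qubit of each of the $N$ copies and evaluates $W$.
3. It divides the values of $W$ into $O(\log\delta^{-1})$ groups and takes the median $\hat W$ of the group means.
4. It accepts if and only if $\hat w-\hat W\le\epsilon/4$.

The same data give the bound $F\ge1-2(\hat w-\hat W)-\epsilon/4$ with confidence $1-\delta$. The qubits can be measured as they arrive, so the verifier needs no quantum memory.

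## IV. Applications

### A. Fully-connected graph states

The number of copies in Theorem 1 grows with $n$. Fully-connected graph states show that such growth is unavoidable, whatever the measurement axes and the classical processing.

**Theorem 2.** *Consider the fully-connected graph state on $n$ qubits.*

*(a) For all sufficiently large $n$, every protocol that verifies it with one fixed setting needs*

$$N=\Omega\!\left(\frac{n\log\delta^{-1}}{\epsilon\log n}\right).$$

*(b) For each fixed $\epsilon$ and all sufficiently large $n$, one setting verifies it with $N=O(n\epsilon^{-3/2}\log\delta^{-1})$.*

For fixed $\epsilon$ and $\delta$, the two bounds differ by a factor $O(\log n)$. Part (b) uses a setting tailored to this state and counts outcomes that the ideal state almost never produces.

### B. Two-dimensional cluster states

For a rectangular lattice whose sides both have at least three vertices, a constant tilt suffices and no change of graph is needed.

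We first show that $R_i$ contains no nonempty $k\in\ker M$. For each neighbor $j$ of $i$, we have $R_i\cap R_j=\{i,j\}$. Hence a kernel vector $k\subseteq R_i$ contains $j$ exactly when it contains $i$, and the only nonempty candidate is $k=R_i$. At a corner or an interior vertex, $|R_i|$ is odd, which is impossible. At any other boundary vertex, the vertex $j$ two steps inward has $|R_i\cap R_j|=1$, so $Mk\neq0$.

Only $T=\{i\}$ therefore survives in Eq. (4), and for every Pauli channel,

$$\mathrm{Tr}(\rho O_{R_i})=c_i\,\mathrm{Tr}(\rho g_i),\qquad c_i\equiv\sin\theta\cos^{|R_i|-1}\theta .\tag{9}$$

Choose $\tan\theta=1/2$, so that $c_i^2\ge256/3125$. Then $D\equiv\sum_i(1-o_{R_i}/c_i)/2$ is an unbiased estimator of $\nu$.

The state $|G_s\rangle$ is a product state followed by nearest-neighbor controlled-$Z$ gates. In this state, terms of $D$ at lattice distance at least five are uncorrelated. At most 41 vertices lie within distance four of a given vertex, so the variance of $D$ for fixed $s$ is at most $126n$. Averaging over $s$ gives

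$$\mathrm{Var}\,D\le126n+\sum_sq_s|s|^2\le126n+n\nu .$$

By Chebyshev's inequality, the mean of $O(n\epsilon^{-2})$ samples distinguishes $\nu=0$ from $\nu\ge\epsilon$ with probability at least $3/4$. A majority vote then verifies the state with $N=O(n\epsilon^{-2}\log\delta^{-1})$.

### C. Fidelity estimation under local and global depolarizing noise

Theorem 1 bounds the fidelity from both sides. For depolarizing noise, one setting also determines its value. Let $\mathcal E_p$ be the single-qubit channel that applies each of $X$, $Y$, and $Z$ with probability $p/3$, and consider

$$\rho=\kappa\,\mathcal E_p^{\otimes n}(|G\rangle\langle G|)+(1-\kappa)\frac{I^{\otimes n}}{2^n},\tag{10}$$

where both $p$ and $\kappa\in[0,1]$ are unknown. Reference [8] treats $\kappa=1$. Let $A_2$ be the number of stabilizers of weight two.

**Theorem 3.** *Let $\rho$ be given by Eq. (10).*

*(a) Suppose that $G$ has no isolated vertex and $0\le p\le3/4$. Every stabilizer $S$ of weight $3n/4$ satisfies*

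$$0\le F-\mathrm{Tr}(\rho S)\le\frac1{3n}+\frac{2A_2}{9n^2}.\tag{11}$$

*(b) Suppose that $n\ge7$ and $0\le p\le1/2$. For every graph, one Pauli setting estimates $F$ to within any $\epsilon>0$, with probability at least $1-\delta$, using $N=O(\epsilon^{-6}\log\delta^{-1})$ copies and polynomial classical time. If $F\ge1/2$, then $N=O(\epsilon^{-2}\log\delta^{-1})$ suffices.*

Part (a) concerns the estimator of Ref. [8]. For the cluster states of Sec. IV B we have $A_2=0$, so the error is at most $1/(3n)$. This is eight times smaller than the earlier bound, and it refers to $F$ itself rather than to $(1-p)^n\le F$.

Part (b) has no residual error and no condition on the graph. Its setting reads two stabilizers of very different weights at once, which separates $p$ from $\kappa$.

## V. Comparison with previous protocols

The single-setting protocols compare as follows. The last column omits the factor $\log\delta^{-1}$.

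| Protocol | Graphs | Noise | Guarantee | Copies |
|---|---|---|---|---|
| Ref. [7] | any | identical independent phase flips | estimate with an $n$-dependent bias | $O(\epsilon^{-2})$ |
| Ref. [8] | with a stabilizer of weight $3n/4$ | identical independent depolarizing | $(1-p)^n$, with bias below $8/(3n)$ | $O(\epsilon^{-2})$ |
| Theorem 3(b) | any, $n\ge7$ | local and global depolarizing | $F$, to any accuracy | $O(\epsilon^{-6})$, or $O(\epsilon^{-2})$ if $F\ge1/2$ |
| Theorem 1 | any | **any Pauli channel** | verification and Eq. (7) | $O(n^2\epsilon^{-2})$ |

The union bound $F\ge1-\nu$ [3] is usually evaluated with up to $n$ settings, one for each generator. Our protocol obtains $\nu$ for the balanced graph from one setting, with relative bias at most $\gamma$. For cluster states there is no bias.

Li *et al.* [5] attain the optimal spectral gap $2/3$ against unrestricted noise, with between $3$ and $2^{n-1}+1$ Pauli settings. They also show that a typical graph state needs $\Omega(\sqrt n)$ Pauli settings for any positive gap. With fewer, some state $|G_s\rangle$ with $s\neq\emptyset$ passes every test, so this obstruction persists under Pauli noise. Theorem 1 replaces those settings by one non-Pauli setting, at the price of more copies.

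Numajiri *et al.* [9] calculate the fidelity from the parameters of identical independent Pauli noise, whereas we infer it from data with unknown parameters. Single-setting tomography [10] uses generalized measurements with additional levels, which lie outside our model.

## VI. Conclusion and discussion

We have shown that one fixed product basis verifies any graph state against arbitrary Pauli noise in polynomial time. Every stabilizer state is locally Clifford equivalent to a graph state [11], so the result covers all stabilizer states. We have also extended single-setting fidelity estimation to the global depolarizing noise raised in Ref. [8].

Some limitations remain. For general Pauli noise, the two sides of Eq. (7) differ by a factor of order $n$, so the protocol certifies the fidelity but does not return its value. The worst-case number of copies at fixed $\epsilon$ lies between $\Omega(n/\log n)$ and $O(n^2)$, and we have not closed this gap. Finally, we have assumed independent copies and exactly calibrated measurement axes.

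## Appendix A: Proof of Lemma 1

Expanding the product gives

$$O_R=\cos^{|R|}\theta\sum_{T\subseteq R}t^{|T|}X_TZ_{R\setminus T}.$$

The operator $X_TZ_{R\setminus T}$ has nonzero mean in $|G\rangle$ exactly when $R\setminus T=AT$, that is, when $R=MT$. Define $\sigma_T$ to be this mean if $T\subseteq MT$, and zero otherwise. For $|T|\le1$, the operator is the identity or a generator, so $\sigma_T=1$. Conjugation by $Z_s$ multiplies the operator by $(-1)^{|s\cap T|}$. ∎

## Appendix B: Proof of Lemma 2

Ignoring signs, we regard the stabilizer group $\mathcal S$ as an $n$-dimensional space of pairs $(x,z)\in\mathbb F_2^n\times\mathbb F_2^n$, on which $x\cdot z'+x'\cdot z=0$. A *frame* is a string $P\in\{X,Y,Z\}^n$. Let $P_U$ be the operator that equals $P$ on $U$ and the identity elsewhere, and define the subspace

$$K(P)\equiv\{U\subseteq V:P_U\in\mathcal S\}.$$

These spaces describe the transverse matroids studied in Ref. [12]. Step 1 below is the parity argument behind the shadow of a stabilizer code [13].

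**Step 1.** *For every frame $P$, there is a frame $Q$ with $Q_j\neq P_j$ for all $j$ that agrees with each stabilizer at an even number of positions.*

Relabel the axes so that $P=Z\cdots Z$. The function $\ell(x,z)=|x|+x\cdot z \bmod 2$ is linear on $\mathcal S$, because the cross terms cancel. It vanishes when $x=0$, so $\ell(x,z)=d\cdot x$ on $\mathcal S$ for some vector $d$.

Set $Q_j=X$ if $d_j=0$ and $Q_j=Y$ if $d_j=1$. Modulo 2, the number of agreements between $(x,z)$ and $Q$ is

$$\sum_jx_j(1+z_j+d_j)=\ell(x,z)+d\cdot x=0 .$$

**Step 2.** *A frame $Q$ with this evenness property can be chosen so that the columns of a matrix with kernel $K(Q)$ split into two independent sets.*

We use Edmonds' matroid partition theorem [14]. A family of vectors splits into two independent sets if and only if every subfamily $U$ has rank at least $|U|/2$. A polynomial-time algorithm returns either a partition or a violating $U$.

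Start from any $P$, take $Q$ from Step 1, and run this algorithm. Suppose that it returns a violating set $U$. Then $K_1\equiv\{k\in K(Q):k\subseteq U\}$ has dimension greater than $|U|/2$.

Let $K_0\equiv\{k\in K(P):k\cap U=\emptyset\}$, and let $\Pi$ be the projection of $K(P)$ onto $U$. For $k\in K(P)$ and $k'\in K_1$, the stabilizers $P_k$ and $Q_{k'}$ commute. Since $P$ and $Q$ differ everywhere, $|k\cap k'|$ is even. Thus $\Pi$ is orthogonal to $K_1$, and

$$\dim\Pi\le|U|-\dim K_1<\dim K_1 .$$

Let $P'$ equal $Q$ on $U$ and $P$ elsewhere. Then $K(P')\supseteq K_0\oplus K_1$, so

$$\dim K(P')>\dim K_0+\dim\Pi=\dim K(P).$$

Replace $P$ by $P'$ and repeat. The dimension cannot exceed $n$, so a partition is found after at most $n$ replacements.

**Step 3.** Apply single-qubit Clifford operators that map each $Q_j$ to $\pm Y$. Every stabilizer now contains an even number of $Y$ factors. Hadamard gates on a suitable set of qubits make the $x$ part of the generator matrix invertible [11], and they do not change the positions of the $Y$ factors.

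After row operations, the generator matrix is $(I\,|\,A')$ with $A'$ symmetric. Its $i$th row contains $A'_{ii}$ factors of $Y$, so $A'_{ii}=0$. Correcting the signs with $Z$ gates gives the graph state with adjacency matrix $A'$.

The operator $Y_U$ is a stabilizer of this state, up to sign, exactly when $A'U=U$. Hence $\ker(A'+I)=K(Q)$. The kernel of a matrix determines which sets of its columns are independent, so the new graph is balanced. ∎

## Appendix C: Proofs of Lemma 3 and Theorem 1

*Proof of Lemma 3.* We first count the solutions $U$ of $MU=R_j$ with $|U|=2l+1$. Because the graph is balanced, a solution is determined by $U\cap V_1$ alone, and also by $U\cap V_2$ alone. One of these two sets has at most $l$ elements. There are at most $(n+1)^l$ subsets of $V$ with at most $l$ elements, so there are at most $2(n+1)^l$ such solutions.

Each $T$ in Eq. (5) satisfies $MT=R_i+R_j$ for some $i$. Then $T+\{i\}+\{j\}\in\ker M$, so $|T|=2m$ for some $m\ge1$. The set $U=T+\{i\}$ solves $MU=R_j$, and the pair $(U,i)$ determines $T$. There are two cases.

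- If $|U|=2m+1$, then $i\in U$, which leaves $2m+1$ choices for $i$.
- If $|U|=2m-1$, there are at most $n$ choices for $i$.

The number of sets $T$ of size $2m$ is therefore at most

$$2(2m+1)(n+1)^m+2n(n+1)^{m-1}\le4(m+1)(n+1)^m .$$

With $x=(n+1)t^2=\gamma/10\le1/20$, the sum in Eq. (5) is at most

$$\sum_{m\ge1}4(m+1)x^m=\frac{4x(2-x)}{(1-x)^2}\le10x=\gamma .\qquad ∎$$

*Proof of Theorem 1.* By Lemma 1,

$$w_\emptyset-w_s=\sum_{T:\ MT\in\mathcal R,\ |s\cap T|\text{ odd}}\sigma_T\,t^{|T|-1}.$$

The one-element sets contribute exactly $|s|$. Any other $T$ in the sum contains some $j\in s$, and then $T\setminus\{j\}$ appears in Eq. (5) for that $j$. Hence

$$\bigl|w_\emptyset-w_s-|s|\bigr|\le\gamma|s| .$$

Averaging over $s$ gives $|w_\emptyset-\mathbb E[W]-\nu|\le\gamma\nu$. Together with Eq. (2), this proves Eq. (7).

For the second moment, use $o_Ro_{R'}=o_{R+R'}$ and $\cos^{-2n}\theta=(1+t^2)^n\le e^{1/20}$. For fixed $R=R_j$, Lemmas 1 and 3 give

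$$\sum_{R'\in\mathcal R}\bigl|\langle G_s|O_{R+R'}|G_s\rangle\bigr|\le1+\gamma .$$

Therefore

$$\mathbb E[W^2]\le\frac{e^{1/20}\,n(1+\gamma)}{4t^2}\le\frac{4n(n+1)}\gamma,$$

which is Eq. (8).

Next we compute $w_\emptyset$. We have $O_j=Z_je^{\mathrm i\theta Y_j}$ and $\langle G|Z_{R_i}=\langle G|g_iZ_{R_i}=-\mathrm i\langle G|Y_i$. It follows that

$$\langle G|O_{R_i}|G\rangle=\mathbb E_y\Bigl[y_i\sin\Bigl(\theta\sum_{j\in R_i}y_j\Bigr)\Bigr],$$

where $y\in\{\pm1\}^n$ is the outcome of measuring every qubit of $|G\rangle$ in the $Y$ basis. This outcome can be sampled classically in polynomial time [15]. For $\gamma=1/2$, the number $w_\emptyset$ is thus the mean of an efficiently samplable variable of magnitude $O(n^{3/2})$. By Hoeffding's inequality, polynomially many classical samples give $|\hat w-w_\emptyset|\le\epsilon/16$ with probability at least $1-\delta/2$.

By Eq. (8) and Chebyshev's inequality, the mean of a group of $O(n^2\epsilon^{-2})$ copies is within $\epsilon/16$ of $\mathbb E[W]$ with probability at least $3/4$. The median of $O(\log\delta^{-1})$ groups has this accuracy with probability at least $1-\delta/2$.

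With probability at least $1-\delta$, the statistic $\hat w-\hat W$ is therefore within $\epsilon/8$ of $w_\emptyset-\mathbb E[W]$. By Eq. (7), the latter is at least $\epsilon/2$ if $F\le1-\epsilon$, and at most $\epsilon/8$ if $F\ge1-\epsilon/(12n)$. The protocol rejects in the first case and accepts in the second. ∎

## Appendix D: Proof of Theorem 2

By local Clifford equivalence, we may take the target to be $|\mathrm{GHZ}\rangle=(|0\rangle^{\otimes n}+|1\rangle^{\otimes n})/\sqrt2$. The symbols $\lesssim$ and $\gtrsim$ hide absolute constants.

Let the $j$th measurement axis be $(r_j\cos\varphi_j,\,r_j\sin\varphi_j,\,z_j)$ with $r_j=\sqrt{1-z_j^2}$. Put

$$r=\prod_jr_j,\qquad\Phi=\sum_j\varphi_j,\qquad\chi=\prod_jo_j .$$

The off-diagonal part of the target contributes $2^{-n}r\chi\cos\Phi$ to the probability of the outcome $o$.

When $r>0$, also put $h_j=\operatorname{artanh}z_j$, $H_s=\sum_{j\in s}h_jo_j$, and $H=H_V$. We use the identity $1\pm z_jo_j=r_je^{\pm h_jo_j}$, and the fact that an $X$ error reverses the signs of $z_j$ and $\varphi_j$. The state $X_sZ_1^\ell|\mathrm{GHZ}\rangle$, with $\ell\in\{0,1\}$, then has outcome distribution

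$$P_{s,\ell}(o)=2^{-n}r\Bigl[\cosh(H-2H_s)+(-1)^\ell\chi\cos\Bigl(\Phi-2\sum_{j\in s}\varphi_j\Bigr)\Bigr].\tag{12}$$

Write $P$ for the ideal distribution.

### Part (a)

Let $\Delta(P,Q)=\sum_o(\sqrt{P(o)}-\sqrt{Q(o)})^2$. It suffices to find a Pauli channel with $F=0$ whose outcome distribution $Q$ satisfies

$$\Delta(P,Q)\lesssim(\log n)/n.\tag{13}$$

Indeed, applying this channel with probability $\epsilon$ gives $F=1-\epsilon$. By convexity, the resulting distance $\Delta_\epsilon$ is at most $\epsilon\Delta(P,Q)$. A test with both error probabilities at most $\delta$ requires $(1-\Delta_\epsilon/2)^N\le2\sqrt{\delta(1-\delta)}$, which gives the claimed bound.

If $r\le1/n$, the error $Z_1$ gives $\Delta\le\sum_o|P-Q|\le2r$, and Eq. (13) holds. Assume from now on that $r>1/n$, so that $\sum_jz_j^2\le2\ln n$.

**Choice of the noise.** Relabeling the outcomes of one qubit if necessary, we may assume $|\Phi|\le\pi/2$. Let $J$ contain the $\lfloor n/2\rfloor$ indices with the smallest $|h_j|$, and let $h=\max_{j\in J}|h_j|$. Then $h^2\lesssim(\log n)/n$. Define

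$$m_0=\bigl\lceil\max\{h^{-2/3},\sqrt{|\Phi|}/h\}\bigr\rceil,\qquad m=\min\{m_0,\lfloor n/4\rfloor\},$$

with $m_0=\infty$ if $h=0$. Note that $mh\lesssim1$.

Choose $L\gtrsim n/m$ disjoint blocks of size $m$ in $J$. In each block, two of the $m+1$ partial sums of the angles $2\varphi_j$ are within $\pi/m$ of each other modulo $\pi$. The $k$th block thus contains a nonempty set $s_k$ with

$$-2\sum_{j\in s_k}\varphi_j=\xi_k+\ell_k\pi\pmod{2\pi},\qquad|\xi_k|\le\pi/m,\quad\ell_k\in\{0,1\}.$$

The channel applies $X_{s_k}Z_1^{\ell_k}$ for a uniformly random $k$. It has $F=0$. By Eq. (12),

$$Q-P=2^{-n}r\,[\alpha\cosh H-\beta\sinh H+\chi\zeta],$$

where $\alpha$, $\beta$, and $\zeta$ are the averages over $k$ of $\cosh2H_{s_k}-1$, $\sinh2H_{s_k}$, and $\cos(\Phi+\xi_k)-\cos\Phi$, respectively. Set

$$a=mh^2+|\Phi|/m+1/m^2,\qquad b=\sqrt{\Phi^2+a}.$$

Then $|\zeta|\lesssim a$. The choice of $m$ gives two cases.

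- **Case I: $m=m_0$.** Here $a\le3mh^2$. Also $m^2h^2\lesssim\max\{h^{2/3},|\Phi|\}\le b$. Hence $a^2\lesssim h^2b$ and $a^2\lesssim h^2$, while $b\ge h$.
- **Case II: $m<m_0$.** Here $mh^2\le\max\{1/m^2,|\Phi|/m\}$ and $m\gtrsim n$. Hence $a^2\lesssim b^2/n^2$ and $a^2\lesssim1/n^2$.

**Moments.** Let $\mathbb E_0$ denote the uniform average over $o$. Let $\mathbb E_1$ denote the average under $2^{-n}r\cosh H$, which is the equal mixture of the two product distributions with means $(z_j)_j$ and $(-z_j)_j$.

Under each of these three product distributions, the variables $H_{s_k}$ are independent and bounded by $mh\lesssim1$. Their second and fourth moments are $O(mh^2)$ and $O(m^2h^4)$. Consequently, $\mathbb E_0\alpha^2\lesssim a^2$ and $\mathbb E_1\alpha^2\lesssim a^2$.

For means $\pm z_j$, the mean of $\sinh2H_{s_k}$ is

$$\pm\frac12\Bigl(\prod_{j\in s_k}\frac{\cosh3h_j}{\cosh h_j}-1\Bigr)=O(mh^2).$$

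Independence over $k$ then gives

$$\mathbb E_1\beta^2\lesssim m^2h^4+mh^2/L\lesssim h^2+1/n.$$

**Distance.** Let $u=\cosh H+\chi\cos\Phi$ and $\psi(x)=x^2/(u+|x|)$, with $\psi(0)=0$. The function $\psi$ increases with $|x|$ and satisfies $\psi(x+x')\le4\psi(x)+4\psi(x')$. Since $(\sqrt P-\sqrt Q)^2\le2(P-Q)^2/(P+|P-Q|)$, we obtain

$$\Delta\lesssim r\,\mathbb E_0\bigl[\psi(\beta\sinh H)+\psi\bigl((\alpha+a)\cosh H\bigr)\bigr].$$

We bound three contributions.

1. Because $u\ge\cosh H-1$, we have $\psi(\beta\sinh H)\le2\beta^2\cosh H$. The first term contributes at most $2\mathbb E_1\beta^2\lesssim(\log n)/n$.
2. Where $|H|>1$, we have $u\gtrsim\cosh H$. There the second term contributes $\lesssim\mathbb E_1(\alpha+a)^2\lesssim a^2\lesssim(\log n)/n$.
3. Where $|H|\le1$, we have $u\gtrsim H^2+\Phi^2$. There the second term contributes $\lesssim\mathbb E_0[(\alpha+a)^2/(H^2+b^2)]$.

In Case II, the third contribution is $\lesssim a^2/b^2\lesssim1/n^2$.

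In Case I, condition on the outcomes in $J$, which fixes $\alpha$. The remaining $\lceil n/2\rceil$ signs in $H$ have coefficients of magnitude at least $h$. By the Erdős–Littlewood–Offord theorem [16], $H$ then lies in any interval of length $h$ with probability $O(n^{-1/2})$. The conditional mean of $1/(H^2+b^2)$ is therefore

$$\lesssim\frac1{\sqrt n}\sum_{l\ge0}\frac1{l^2h^2+b^2}\lesssim\frac1{\sqrt n\,hb}.$$

The third contribution is thus $\lesssim a^2/(\sqrt n\,hb)\lesssim h/\sqrt n\lesssim(\log n)/n$. This proves Eq. (13).

### Part (b)

Take $h_j=n^{-1/2}$ and $\varphi_j=\varphi\equiv2\pi\lceil n^{2/3}\rceil/n$. Then $\Phi=0$ modulo $2\pi$ and $r\ge e^{-1/2}$. For $\tau\le1$, consider the event

$$E=\{\chi=-1,\ |H|\le\tau\},\qquad\mu\equiv2^{-n}r|E| .$$

By Eq. (12), $P(E)\le\tau^2\mu$.

Up to a phase, each erroneous state is $X_sZ_1^\ell|\mathrm{GHZ}\rangle$ with $|s|\le n/2$ and $(s,\ell)\neq(\emptyset,0)$. If $2|s|\varphi\le\pi/2$, the bracket in Eq. (12) is at least $1-\cos2\varphi\gtrsim n^{-2/3}$ on $E$.

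Otherwise $|s|\gtrsim n^{1/3}$, and the bracket is at least $(H-2H_s)^2/2$. The event $E$ depends only on $H$. For uniform $o$ with $H$ fixed, the hypergeometric variance formula gives

$$\mathrm{Var}(H_s\mid H)=\frac{|s|(n-|s|)}{n(n-1)}\Bigl(1-\frac{H^2}n\Bigr)\gtrsim n^{-2/3}.$$

In both cases, $P_{s,\ell}(E)\ge c\,n^{-2/3}\mu$ for an absolute constant $c>0$.

Set $\tau^2=c\,\epsilon\,n^{-2/3}/2$. Then $F\le1-\epsilon$ implies that $E$ has probability at least $2\tau^2\mu$. For fixed $\epsilon$, we have $\tau\sqrt n\to\infty$, and Stirling's formula gives $\mu\gtrsim\tau$.

The verifier rejects if the frequency of $E$ exceeds $3\tau^2\mu/2$. By the multiplicative Chernoff bound, $N=O(\tau^{-3}\log\delta^{-1})=O(n\epsilon^{-3/2}\log\delta^{-1})$ copies suffice. ∎

## Appendix E: Proof of Theorem 3

Let $\lambda=1-4p/3$. As in Ref. [8], local depolarizing noise multiplies the mean of a stabilizer $S$ by $\lambda^{|S|}$. Thus $\mathrm{Tr}(\rho S)=\kappa\lambda^{|S|}$ for $S\neq I$, and

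$$F=2^{-n}+f,\qquad f\equiv2^{-n}\sum_{S\neq I}\kappa\lambda^{|S|}.\tag{14}$$

### Part (a)

The quantity $F-\mathrm{Tr}(\rho S)$ is linear in $\rho$, and the maximally mixed state is the case $p=3/4$. It therefore suffices to treat $\kappa=1$ and, by continuity, $0<\lambda<1$.

For a graph without isolated vertices, the weight of a uniformly random stabilizer $S'$ has mean $3n/4$ and variance $(3n+2A_2)/16$ [17]. Put $x=-|S'|\ln\lambda$, and let $\bar x$ be its mean. Then $F=\mathbb E[e^{-x}]$ and $\mathrm{Tr}(\rho S)=e^{-\bar x}$.

By Taylor's formula,

$$e^{-x}-e^{-\bar x}+e^{-\bar x}(x-\bar x)=(x-\bar x)^2\int_0^1(1-v)\,e^{-\bar x-v(x-\bar x)}\,dv .$$

The integral is positive and decreases with $x$. At $x=0$ it equals $[1-e^{-\bar x}(1+\bar x)]/\bar x^2\le1/\bar x^2$. Averaging over $S'$ gives

$$0\le F-e^{-\bar x}\le\frac{\mathrm{Var}\,x}{\bar x^2}=\frac{3n+2A_2}{9n^2}.$$

### Part (b)

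**The setting.** Every stabilizer state has a stabilizer of full weight. For a graph state, this is Sutner's argument [18]. The all-ones vector is orthogonal to $\ker M$, so $MT=V$ has a solution, and $g_T$ has weight $n$. The general case follows by local Clifford equivalence.

Requiring a stabilizer to act trivially outside $\lfloor n/2\rfloor+1$ given qubits imposes fewer than $n$ linear conditions. Hence there is a stabilizer $S_1\ne I$ of weight $d_1\le\lfloor n/2\rfloor+1$. Call its support $U$.

Measuring $U$ in the bases of $S_1$ leaves a stabilizer state on $V\setminus U$. Its stabilizers are, up to sign, the restrictions of those stabilizers of $|G\rangle$ whose factor at each $j\in U$ is either $I$ or the factor of $S_1$. Choose such a stabilizer $S'$ with full weight on $V\setminus U$.

Let $S_2$ be the heavier of $S'$ and $S'S_1$. These two operators divide $U$ between them, so $S_2$ has weight $d_2\ge n-d_1/2$. For $n\ge7$,

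$$d_2-d_1\ge n-3d_1/2\ge n/16 .\tag{15}$$

The stabilizers $S_1$ and $S_2$ have the same factor wherever both act nontrivially, so one Pauli setting measures both. Gaussian elimination finds them in polynomial time.

**The estimator.** With $O(\eta^{-2}\log\delta^{-1})$ copies, the empirical means of $S_1$ and $S_2$ are within $\eta/2$ of $m_i\equiv\kappa\lambda^{d_i}$, with probability at least $1-\delta/2$. Choose any $(\kappa',\lambda')\in[0,1]\times[1/3,1]$ whose means $m_i'$ are also within $\eta/2$ of the data. Apart from checking $\kappa'=0$, this is a linear feasibility problem in $\ln\kappa'$ and $\ln\lambda'$. We then have $|m_i-m_i'|\le\eta$.

Let $f'$ be the value of $f$ for $(\kappa',\lambda')$. The verifier evaluates $2^{-n}+f'$ to within $\epsilon/2$, with probability at least $1-\delta/2$, by classically sampling $O(\epsilon^{-2}\log\delta^{-1})$ stabilizers in Eq. (14).

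**The error.** We have $|g_T|\ge|T|$. By concavity, $(1+\lambda)/2\le\lambda^{1/3}$ on $[1/3,1]$. Hence

$$f\le\kappa\Bigl(\frac{1+\lambda}2\Bigr)^n\le\kappa\lambda^{n/3}\le m_2^{1/3},\tag{16}$$

and similarly $f'\le (m_2')^{1/3}$. Put $m_*=\min\{m_2,m_2'\}$. If $m_*\le\eta$, Eq. (16) gives $|f-f'|\le(2\eta)^{1/3}$.

Otherwise, all four means are at least $m_*$, so $|\ln m_i-\ln m_i'|\le\eta/m_*$. Each term of Eq. (14) has the form

$$\kappa\lambda^d=m_1^{(d_2-d)/(d_2-d_1)}\,m_2^{(d-d_1)/(d_2-d_1)} .$$

By Eq. (15), both exponents have magnitude at most 16. All terms are positive, so $|\ln f-\ln f'|\le32\eta/m_*$. Combining this with Eq. (16) gives

$$|f-f'|\le41\,\eta\,m_*^{-2/3}\le41\,\eta^{1/3}.$$

In general it therefore suffices to take $\eta$ of order $\epsilon^3$. If $F\ge1/2$, Eq. (16) gives $m_2\ge(1/2-2^{-7})^3>0.11$. Then $m_*\ge0.1$ for $\eta\le0.01$, and $\eta$ of order $\epsilon$ suffices. ∎

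## References

[1] R. Raussendorf and H. J. Briegel, Phys. Rev. Lett. **86**, 5188 (2001).

[2] S. T. Flammia and Y.-K. Liu, Phys. Rev. Lett. **106**, 230501 (2011).

[3] Y. Takeuchi and T. Morimae, Phys. Rev. X **8**, 021060 (2018).

[4] H. Zhu and M. Hayashi, Phys. Rev. A **100**, 062335 (2019).

[5] C. Li, Y. Wu, Z. Li, and H. Zhu, *Optimal verification of graph states with minimal measurement settings*, arXiv:2612.17315.

[6] Y. Li, H. Zhang, Z. Li, and H. Zhu, Phys. Rev. A **104**, 062439 (2021).

[7] K. Akimoto, S. Tsuchiya, R. Yoshii, and Y. Takeuchi, Phys. Rev. A **106**, 012405 (2022).

[8] T. Tanizawa, Y. Takeuchi, S. Yamashika, R. Yoshii, and S. Tsuchiya, Phys. Rev. Research **5**, 043260 (2023); arXiv:2304.10952.

[9] T. Numajiri, S. Yamashika, T. Tanizawa, R. Yoshii, Y. Takeuchi, and S. Tsuchiya, Quantum **10**, 2094 (2026).

[10] R. Stricker *et al.*, PRX Quantum **3**, 040310 (2022).

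[11] M. Van den Nest, J. Dehaene, and B. De Moor, Phys. Rev. A **69**, 022316 (2004).

[12] R. Brijder and L. Traldi, *Isotropic matroids I: Multimatroids and neighborhoods*, arXiv:1503.04406.

[13] E. M. Rains, IEEE Trans. Inf. Theory **45**, 2361 (1999).

[14] J. Edmonds, J. Res. Nat. Bur. Standards **69B**, 67 (1965).

[15] S. Aaronson and D. Gottesman, Phys. Rev. A **70**, 052328 (2004).

[16] P. Erdős, Bull. Amer. Math. Soc. **51**, 898 (1945).

[17] D. Miller, D. Loss, I. Tavernelli, H. Kampermann, D. Bruß, and N. Wyderka, *Shor-Laflamme distributions of graph states and noise robustness of entanglement*, arXiv:2207.07665, Sec. 2.2.

[18] K. Sutner, Math. Intelligencer **11**(2), 49 (1989).
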